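\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ug}{\mathcal{U}\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\HH}{\mathrm{HH}}
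\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}

\begin{document}

\centerline{\Large\textbf{Deformations of continuous Hecke algebras}}
\bigskip\bigskip
\centerline{\sf Table of Contents}
\smallskip
\centerline{\footnotesize\parbox[t]{85mm}{\tt
1. Introduction\\
2. Equivariant deformations\\
3. Poisson cohomology\\
4. Arbitrary reductive groups\\
5. Proof of the main theorem\\
6. A wreath product}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a complex reductive group with Lie algebra $\g$, and let $V$ be a finite dimensional representation of $G$. Let $D$ be either the convolution algebra $\O(G)^*$ of algebraic distributions or its subalgebra $\Ug$. Extending a construction of Drinfeld \cite{Dr}, Etingof, Gan and Ginzburg \cite{EGG} studied the quotients $H_\kappa$ of $TV\rtimes D$ by relations
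$$[x,y]=\kappa(x,y)\in D,\qquad x,y\in V,$$
which are flat deformations of $H_0=SV\rtimes D$. These are the continuous and the infinitesimal Hecke algebras. Their main theorem (\cite{EGG}, Theorem 4.2) lists the infinitesimal Hecke algebras of $\mathfrak{gl}_n$ and $\mathfrak{sp}_{2n}$. The orthogonal case is due to Tsymbaliuk \cite{Ts}, and another approach is given in \cite{FM}. All these classifications assume from the outset that $[x,y]$ lies in $D$. The purpose of this paper is to drop that assumption, and to find {\bf all deformations}, whatever the form of their relations.

Here is an outline of the results. Let $G$ be $GL_n$ acting on $\C^n\oplus\C^{n*}$, or $Sp_{2n}$ or $SO_N$ ($N\ge3$) acting on its vector representation. The center of $H_\kappa$ is a polynomial algebra whose generators depend on $\kappa$ in an affine linear way. One can therefore replace the numerical coefficients of $\kappa$ by central elements. We call the resulting algebras {\bf Hecke algebras with central parameters}. Their commutators $[x,y]$ may have arbitrarily large degree in $V$.

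Our main result, Theorem \ref{main}, says that there is nothing else. For either choice of $D$ and for every $\kappa$, including $\kappa=0$, each formal deformation of $H_\kappa$ which keeps the $D$-bimodule structure is a Hecke algebra with central parameters. For $D=\Ug$ the condition on the bimodule structure can be omitted, except when $\g=\mathfrak{gl}_n$ and $\kappa=0$. For $D=\Ug$ and $\kappa\neq0$ we also obtain a unique normal form. The classifications of \cite{EGG} and \cite{Ts} reappear as the lowest weight part of the computation.

The theorem has a consequence which involves no formal parameter: we determine all PBW algebras with $[x,y]\in D\oplus(V\ot D)$. For $SO_{2n+1}$ they include a second infinite family, besides that of \cite{Ts}.

Next, let $G$ be any reductive group, not necessarily connected, and let $V$ be any symplectic representation, with Weyl algebra $W$. We compute the Hochschild cohomology of $W\rtimes\O(G)^*$ relative to $\O(G)^*$ in all degrees (Theorem \ref{weyl}). It follows that the deformations of this algebra are unobstructed. They are parametrized by the invariant distributions set-theoretically supported on symplectic reflections, modulo those supported on the kernel of the action. For finite $G$ this is the theorem of \cite{AFLS} (see also \cite{SA}, \cite{Pi}), together with its application to symplectic reflection algebras in \cite{EG}.

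One might hope that Theorem \ref{main} holds for all $(G,V)$ whenever $\kappa$ is nondegenerate. In the last section we disprove this for continuous Hecke algebras, using $G=S_3\ltimes(\C^*)^3$. For infinitesimal Hecke algebras outside the three classical series we leave the question open.

The centers that we use are known in the infinitesimal case; see \cite{KT}, \cite{Ti}, \cite{LT}, and \cite{DT}, \cite{Ts} for the Poisson versions. We derive them again, since we need them for $\O(G)^*$ as well. The derivations were found for $\mathfrak{sl}_2$ in \cite{KT}. Hecke algebras whose parameters are independent central variables were introduced in \cite{LT}, and identified with finite $W$-algebras in \cite{LT}, \cite{Ts}. Through this identification, our result for $D=\Ug$ and $\kappa\ne0$ is related to the universality of Slodowy slices as Poisson deformations of their nilpotent fibers \cite{LNSS}. We do not use $W$-algebras.

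\section{Equivariant deformations}

\subsection{Definitions.}\label{defs}
The group $G$ acts on $D$ by conjugation; if $D=\Ug$, we take $G$ connected. Let $\cP$ be the space of equivariant maps $\kappa:\wedge^2V\to D$ satisfying the Jacobi identity
$$[x,\kappa(y,w)]+[y,\kappa(w,x)]+[w,\kappa(x,y)]=0\quad\text{in }TV\rtimes D.$$
By \cite{EGG}, Theorem 2.4 and Section 4.1, these are exactly the $\kappa$ for which ${\rm gr}\,H_\kappa=H_0$ under the filtration by degree in $V$. For $\kappa\in\cP$, symmetrization in $V$ identifies $H=H_\kappa$ with $SV\ot D$ as a $D$-bimodule. The product is polynomial in $\kappa$, and each occurrence of $\kappa$ lowers the degree in $V$ by 2. We write $Z$ for the center of $H$.

A formal deformation of the product on $H[[\hbar]]$ is \emph{equivariant} if the product is unchanged whenever one factor lies in $D$. An \emph{equivalence} is an isomorphism which is the identity on $D$ and the identity modulo $\hbar$. For example, let $\psi:\wedge^2V\to(SV\ot D)[[\hbar]]$ be any equivariant map. If the relations $[x,y]=\kappa(x,y)+\hbar\psi(x,y)$ define a flat deformation, then it is equivariant.

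Let $\HH^j(H)$ denote Hochschild cohomology \emph{relative to $D$}. Its normalized cochains are the $D$-bimodule maps $(H/D)^{\ot_Dj}\to H$. The usual arguments of \cite{Ge} give the following facts. Two equivariant deformations which agree modulo $\hbar^k$ differ in order $k$ by a 2-cocycle. If it is a coboundary, it can be removed by an equivalence congruent to $1$ modulo $\hbar^k$. If $\HH^1=0$, then every self-equivalence modulo $\hbar^k$ is inner and so lifts; hence the cocycle must be a coboundary when the two deformations are equivalent. The obstructions to extending a deformation lie in $\HH^3$.

\subsection{The Koszul complex.}
Put $K^j(H)=(\wedge^jV^*\ot H)^G$, with differential
$$(d\alpha)(v_0,\dots,v_j)=\sum_i(-1)^i[v_i,\alpha(v_0,\dots,\widehat{v_i},\dots,v_j)].$$
We give $\wedge^jV^*\ot S^iV\ot D$ the \emph{weight} $i-j$. The complex $K(H_0)$ is graded by weight, and it is the associated graded of $K(H_\kappa)$. Its 2-cocycles of weight $-2$ are the elements of $\cP$, and these are cocycles in every $K(H_\kappa)$.

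\begin{lemma}\label{kos}
The complex $K(H)$ computes $\HH^\bullet(H)$. A Hochschild 2-cocycle $m$ corresponds to $m(x,y)-m(y,x)$.
\end{lemma}

\begin{proof}
For a rational $G$-module $Y$, the $D$-bimodule maps $Y\ot D\to H$ are the same as the $G$-maps $Y\to H$. For $D=\O(G)^*$ this holds because the delta functions span a dense subspace.

The antisymmetric tensors span a subcomplex $H\ot_D(\wedge^\bullet V\ot D)\ot_DH$ of the normalized relative bar resolution, since the inner faces produce elements $\kappa(x,y)\in D$. Augmented by $H$, it is contractible as a complex of $D$-bimodules. Indeed, for $\kappa=0$ it has the contraction $h$ of the Koszul resolution of $SV$. In general $dh+hd-1$ lowers the degree in $V$, so $dh+hd$ is invertible. Thus both complexes are relatively projective resolutions of $H$, and the inclusion is a homotopy equivalence.
\end{proof}

We will use the following standard facts about a complex with an exhaustive filtration which is bounded below in each degree.

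\medskip\noindent
{\bf (F)} Cocycles whose symbols span $H^j({\rm gr})$ span $H^j$. If $H^{j-1}({\rm gr})=0$, cocycles whose symbols are independent in $H^j({\rm gr})$ are independent in $H^j$. If $H^1({\rm gr})=0$, every element of $H^0({\rm gr})$ lifts to $H^0$.

\subsection{Central parameters.}
We call $(G,V)$ \emph{classical} if it is $(GL_n,\h\oplus\h^*)$ with $\h=\C^n$, or $(Sp_{2n},\C^{2n})$, or $(SO_N,\C^N)$ with $N\geq3$. Let $n$ be the rank of $G$, and let $r=\dim V-n$. Thus $r=n$, except in the \emph{odd case} $G=SO_{2n+1}$, where $r=n+1$.

Identify $\g^*$ with $\g$ by the trace form. For $A\in\g$, let $\pm h_1,\dots,\pm h_n$ (and $0$ in the odd case) be the eigenvalues of $A$ on $V$; for $GL_n$ the $h_i$ are the eigenvalues on $\h$. For $GL_n$, put $a_i=h_i$, and let $\hat A$ act by $A$ on $\h$ and by its transpose on $\h^*$. Otherwise put $a_i=h_i^2$ and $\hat A=A^2$. Let $\Omega_A$ be the symplectic form $\omega$ of $V$ for $GL_n$ and $Sp_{2n}$, and let $\Omega_A(x,y)=(x,Ay)$ for $SO_N$. Define $\pi_j:\wedge^2V\to S\g$ by
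\begin{equation}\label{gen}
\sum_{j\ge0}\pi_j(x,y)(A)\,\tau^j=\Omega_A\big(x,(1-\tau\hat A)^{-1}y\big)\prod_{i=1}^n(1-\tau a_i)^{-1}.
\end{equation}
Let $\kappa_j:\wedge^2V\to\Ug$ be the symmetrization of $\pi_j$. The theorem of \cite{EGG} and \cite{Ts} says that the $\kappa_j$ form a basis of $\cP$ when $D=\Ug$.

\begin{proposition}\label{center}
Let $(G,V)$ be classical. There are elements $z_l\in(S^2V\ot\Ug)^G$ and linear maps $c_l:\cP\to D^G$, $0\le l<r$, such that the center of every $H_\kappa$ is the polynomial algebra on the elements $z_l(\kappa)=z_l+c_l(\kappa)$. In the odd case one has instead $z_0\in(V\ot\Ug)^G$ and $c_0=0$.
\end{proposition}

The proof is given in Section \ref{proofs}. Fix $\kappa$, and let $\nu\in\hbar(Z\ot\cP)[[\hbar]]$. Modulo $\hbar^N$ we can write $\nu=\sum f_i\ot\gamma_i$, a finite sum, where the $\gamma_i\in\cP$ are independent and the $f_i$ are polynomials in $\hbar$ and the generators of $Z$. Let $\widetilde H=(SV\ot D)[t_1,t_2,\dots]$ be the Hecke algebra with parameter $\widetilde\kappa=\kappa+\sum t_i\gamma_i$, where the $t_i$ are central variables. The elements $\widetilde z_l=z_l(\widetilde\kappa)$ are central in $\widetilde H$. We define $H_{\kappa,\nu}$ as the inverse limit of the algebras
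$$\widetilde H[\hbar]\big/\big(\hbar^N,\ t_i-f_i(\widetilde z)\big).$$
This is the \emph{Hecke algebra with central parameters} $\kappa+\nu$. In it we have
$$[x,y]=\kappa(x,y)+\sum_i f_i(\widetilde z)\,\gamma_i(x,y).$$

\begin{lemma}\label{KS}
The algebra $H_{\kappa,\nu}$ is an equivariant deformation of $H_\kappa$. If $\nu'-\nu\equiv\hbar^k\sum g_i\ot\gamma_i$ modulo $\hbar^{k+1}$, then $H_{\kappa,\nu'}$ and $H_{\kappa,\nu}$ agree modulo $\hbar^k$, and differ in order $k$ by the class of $\sum g_i\gamma_i$.
\end{lemma}

\begin{proof}
The central sequence $t_i-f_i(\widetilde z)$ is regular modulo $\hbar$. So the quotient is flat over $\C[\hbar]/\hbar^N$, and the elements not involving the $t_i$ map isomorphically onto it. This proves the first claim, and defines a projection ${\rm pr}_\nu$ of $\widetilde H[\hbar]/\hbar^N$ onto $H_\kappa[\hbar]/\hbar^N$. For $N=k+1$ we have
$${\rm pr}_{\nu'}-{\rm pr}_\nu=\hbar^k\sum g_i\,\p_{t_i}|_{t=0}.$$
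Indeed, both sides vanish on $H_\kappa[\hbar]$, and both send $(t_i-f_i(\widetilde z))b$ to $\hbar^kg_ib|_{t=0}$. The derivative of the product of $\widetilde H$ along $t_i$ corresponds to $\gamma_i$ under Lemma \ref{kos}, which proves the second claim.
\end{proof}

\subsection{The main theorem.}

\begin{theorem}\label{main}
Let $(G,V)$ be classical, let $D$ be $\O(G)^*$ or $\Ug$, and let $\kappa\in\cP$.

{\rm(i)} Every equivariant deformation of $H_\kappa$ is equivalent to some $H_{\kappa,\nu}$.

{\rm(ii)} Let $D=\Ug$ and $\kappa=\beta_0\kappa_0+\dots+\beta_m\kappa_m$, with $\beta_m\ne0$. Then $\HH^1(H_\kappa)=0$, and $\HH^2(H_\kappa)$ is a free $Z$-module with basis $\kappa_0,\dots,\kappa_{m-1}$. Every equivariant deformation is equivalent to $H_{\kappa,\nu}$ for exactly one $\nu=\sum_{j<m}f_j\ot\kappa_j$ with $f_j\in\hbar Z[[\hbar]]$.

{\rm(iii)} Let $D=\Ug$, and assume $\kappa\ne0$ if $\g=\mathfrak{gl}_n$. Then every formal deformation of the associative algebra $H_\kappa$ is isomorphic, as a deformation, to some $H_{\kappa,\nu}$.
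\end{theorem}

\begin{remark}
The exception in (iii) is needed. The Lie algebra $\mathfrak{gl}_n\ltimes V$ can be deformed by adding the scalar $\hbar$ to the action of the identity matrix on $V$. The Euler derivation of $H_0$ is not inner, so this term cannot be removed by choosing another lift of $\g$.
\end{remark}

Now consider relations $[x,y]=\lambda(x,y)+\kappa(x,y)$, where $\lambda:\wedge^2V\to V\ot D$ and $\kappa:\wedge^2V\to D$ are equivariant. If $-1\in G$, then $\lambda=0$. So among classical pairs only the odd case needs to be treated.

\begin{corollary}\label{linear}
Let $G=SO_{2n+1}$. These relations have the PBW property if and only if a substitution $x\mapsto x+\psi(x)$, with $\psi:V\to D$ equivariant, brings them to the form
$$[x,y]=\kappa'(x,y)+z_0\,\kappa''(x,y),\qquad\kappa',\kappa''\in\cP.$$
If $D=\Ug$ and $\kappa''\neq0$, no such substitution removes the linear term.
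\end{corollary}

\begin{example}
Let $e_i$ be the standard basis of $\mathfrak{so}_3$, and $v_i$ the same basis of $V\cong\mathfrak{so}_3$. The relation $[v_1,v_2]=(v_1e_1+v_2e_2+v_3e_3)e_3$ and its cyclic permutations have the PBW property.
\end{example}

\section{Poisson cohomology}\label{poisson}

In this section $(G,V)$ is classical. Let $X=\g^*\times V^*$, which we identify with $\g\times V=\{(A,v)\}$. The algebra $\O(X)=S(\g\oplus V)$ carries the Lie--Poisson bracket of $\g\ltimes V$. Let
$$\cK^j=(\wedge^jV^*\ot\O(X))^G$$
be the space of invariant $j$-vector fields tangent to the fibers of $X\to\g$. This is a subcomplex of the Poisson complex, graded by weight. Its differential $d$ is a derivation, and $df=\{f,\cdot\}$ for a function $f$.

\subsection{Invariants.}
Let $\langle v,v\rangle$ be $(x,y)$ for $v=y+x\in\h\oplus\h^*$, let it be $\omega(v,Av)$ for $Sp_{2n}$, and let it be $(v,v)$ for $SO_N$. The operator $\hat A$ is self-adjoint for the associated symmetric bilinear form. Put $\chi(u)=\prod(u-a_i)$, multiplied by $u$ in the odd case. Then $\deg\chi=r$ and $\chi(\hat A)=0$, so
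$$P(u)=\chi(u)\langle v,(u-\hat A)^{-1}v\rangle$$
is a polynomial in $u$ of degree less than $r$. Write $P=p_0+p_1u+\dots+p_{r-1}u^{r-1}$. In the odd case the constant term is a square, and we denote it by $p_0^2$ instead. Here $p_0=\langle w(A),v\rangle$, where $w(A)$ is a multiple of the vector of principal Pfaffians of $A$ of size $2n$.

The $p_l$ are Casimirs. Indeed, take the matrix $s-A$ (on $\h$ for $GL_n$, on $V$ otherwise), and border it by the column and the row given by $v$. Its determinant is a constant times $P(s)$, $P(s^2)$ or $sP(s^2)$. The coadjoint action of $V$ only adds multiples of the border to the other rows and columns.

Let $\cB=\O(\g)^G=\C[b_1,\dots,b_n]$, with homogeneous $b_i$. Put $\cZ=\C[p_0,\dots,p_{r-1}]$ and $R=\cB\ot\cZ$. Let $T$ be a maximal torus, and $\ft^\circ$ the regular part of its Lie algebra $\ft$. Choose coordinates $x_i,y_i$ on $V$ of weights $\pm h_i$, and $x_0$ of weight $0$ in the odd case. Put $q_i=x_iy_i$. On $\ft^\circ\times V$ we have
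\begin{equation}\label{Pa}
P(a_i)=e_iq_i,\qquad e_i\in\O(\ft^\circ)^\times.
\end{equation}
Here $e_i$ is a constant times $\chi'(a_i)$, or a constant times $h_i\chi'(a_i)$ for $Sp_{2n}$. In the odd case $p_0$ is a constant times $h_1\cdots h_nx_0$. By interpolation, $(q_i,x_0)$ and $(p_l)$ are two systems of generators of $\O(\ft^\circ\times V)^T=\O(\ft^\circ)\ot\cZ$ over $\O(\ft^\circ)$.

Define invariant vector fields $\eta_k=\hat A^kv$, $0\le k<r$, except that $\eta_n=w(A)$ in the odd case. Let $U\subset X$ be the open set where the vector fields $db_i$ are independent and the matrix $(\eta_k(p_l))$ is invertible.

\begin{lemma}\label{U}
The set $U$ meets $\{A\}\times V$ for every regular $A\in\g$.
\end{lemma}

\begin{proof}
The projection of $U$ to $\g$ is open, and stable under $G$ and dilations. The Kostant slice contracts to a regular nilpotent element, so we may assume that $A$ is regular nilpotent. Let $v$ be generic.

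The value of $db_i$ is $\pm\nabla b_i(A)v$, and the $\nabla b_i(A)$ form a basis of the centralizer of $A$ \cite{Ko}. An element of the centralizer which kills $v$ kills the $\C[A]$-module generated by $v$. For $Sp_{2n}$ and $SO_{2n+1}$ this module is $V$, and for $GL_n$ it projects onto $\h$. For $SO_{2n}$ it is a hyperplane, and a skew-symmetric operator vanishing on a hyperplane is zero. So the $db_i$ are independent.

We have $\chi=u^r$. In the odd case both $w(A)$ and $\hat A^nv$ span ${\rm Ker}\,A$. Hence $(\eta_k(p_l))$ is the matrix $\langle v,\hat A^{k+l}v\rangle$, $0\le k,l<r$, up to reordering and rescaling rows and columns. This matrix is invertible, since $\hat A^r=0$ and $\langle v,\hat A^{r-1}v\rangle\ne0$.
\end{proof}

Let $\g^\circ=G\ft^\circ$. The regular elements are dense in each component of $\g\setminus\g^\circ$. Therefore the complement of $U\cup(\g^\circ\times V)$ has codimension at least 2.

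We also get $\O(X)^G=R$. Indeed, restriction to $\ft^\circ\times V$ shows that an invariant lies in $R[\delta^{-1}]$, where $\delta\in\cB$ is the discriminant. The map $X\to{\rm Spec}\,R$ is smooth on $U$, and the image of $U$ meets each component of $\{\delta=0\}$. So there is no pole.

\subsection{Polyvector fields.}
Let $\p_l$ be the combinations of the $\eta_k$ on $U$ with $\p_l(p_k)=\delta_{lk}$. The $db_i$ kill all invariants, and $n+r=\dim V$. So the $db_i$ and $\p_l$ form a frame of the tangent bundle of the fibers on $U$. They generate over $R$ the algebra
$$L=\Omega^\bullet(\cB)\ot\wedge^\bullet\Der\,\cZ$$
of rational polyvector fields. Over $\ft^\circ$ we may also use the frame $dh_i$, $\p/\p q_i$, $\p/\p x_0$. The change of frame is invertible over $\O(\ft^\circ)\ot\cZ$.

\begin{lemma}\label{crit}
We have $\cK\subset L$. An element of $L$ lies in $\cK$ if and only if, for each $i$, the coefficient of every monomial containing $\p/\p q_i$ but not $dh_i$ is divisible by $q_i$ in $\O(\ft^\circ)\ot\cZ$.
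\end{lemma}

\begin{proof}
On $\ft^\circ\times V$ the $\eta_k$ are combinations of $\p_{x_0}$ and the fields $x_i\p_{x_i}+y_i\p_{y_i}$. So, up to normalization,
$$dh_i=x_i\p_{x_i}-y_i\p_{y_i},\qquad \frac{\p}{\p q_i}=\frac{x_i\p_{x_i}+y_i\p_{y_i}}{2q_i},\qquad dh_i\wedge\frac{\p}{\p q_i}=\p_{x_i}\wedge\p_{y_i}.$$
The regular $T$-invariant polyvector fields in $x_i,y_i$ have the $\C[q_i]$-basis $1$, $dh_i$, $q_i\,\p/\p q_i$, $dh_i\wedge\p/\p q_i$. Thus the stated condition is equivalent to regularity on $\g^\circ\times V$. Elements of $L$ are regular on $U$, so the condition is equivalent to regularity on $X$. In the same way, the coefficients of an element of $\cK$ in the frame $db_i,\p_l$ are regular on $U$ and on $\g^\circ\times V$. Hence they lie in $R$.
\end{proof}

Grade $L$ by the number of factors $\p_l$, and call this the \emph{$\p$-degree}. Contraction with the Casimir $p_k$ anticommutes with $d$, so $d\p_l$ has $\p$-degree 0. Hence
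\begin{equation}\label{split}
d=d_\cB+d',
\end{equation}
where $d_\cB$ is the de Rham differential of $\cB$, and $d'$ lowers the $\p$-degree by one. The part of $\p$-degree 0 is the subcomplex $\Omega^\bullet(\cB)\ot\cZ\subset\cK$. Its cohomology is $\cZ$, in degree 0.

Derivations act on polynomials in $u$ through their coefficients. Write $u^{r+j}=\chi(u)\sigma_j(u)+\rho_j(u)$ with $\deg\rho_j<r$. There is a unique $Y_j\in\sum_l\cB\,\p_l$ with $Y_j(P)=\rho_j$. In the odd case $\rho_j(0)=0$, and $Y_j$ does not involve $\p_0$. We have
\begin{equation}\label{Yj}
Y_j(P)(a_i)=a_i^{r+j}.
\end{equation}

By (\ref{Pa}), the coefficient of $dh_k\wedge\p/\p q_i$ in $d_\cB Y_j$ is $e_i^{-1}(\p\rho_j/\p h_k)(a_i)$. This is zero for $k\ne i$. For $k=i$ it is $e_i^{-1}(da_i/dh_i)\chi'(a_i)\sigma_j(a_i)$, and $\sigma_j(a_i)$ is the coefficient of $\tau^j$ in $(1-\tau a_i)^{-1}\prod_k(1-\tau a_k)^{-1}$. Comparing with (\ref{gen}), and rescaling $\langle\,,\rangle$ by a constant, we obtain
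$$d_\cB Y_j=\pi_j.$$
By (\ref{split}), $d\pi_j\in\cK^3$ has $\p$-degree 0. It has weight $-2$, whereas the weights in $\Omega^\bullet(\cB)\ot\cZ$ are nonnegative. So $d\pi_j=0$.

\subsection{Cohomology in low degrees.}
The $\pi_j$ are constant along the fibers, so their Schouten brackets vanish. Fix $m\ge0$ and $\beta\in\C$, possibly zero, and add $\beta\pi_m$ to the Poisson bracket. The $\pi_j$ remain cocycles, and the fields $db_i$ do not change.

Since $\pi_m=\sum_l d(Y_m(p_l))\wedge\p_l$, the functions $p_l+\beta Y_m(p_l)$ are Casimirs for the new bracket. From now on we denote them by $p_l$, and change $P$ and $\cZ$ accordingly. The ring $R$, the fields $\p_l$, the identities $d_\cB Y_j=\pi_j$ and (\ref{Yj}) are unaffected, and (\ref{split}) holds for the same reason as before. Formula (\ref{Pa}) becomes
$$Q(a_i)=e_iq_i,\qquad\text{where }Q=P-\beta u^{r+m}\in\cZ[u].$$
Let $\Eu$ be the Euler vector field of $V$.

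\begin{proposition}\label{HP}
{\rm(i)} $H^0(\cK)=\cZ$.

{\rm(ii)} $H^1(\cK)=0$ if $\beta\ne0$. If $\beta=0$, then $H^1(\cK)$ is the free $\cZ$-module on $\Eu$.

{\rm(iii)} The $\pi_j$ generate the $\cZ$-module $H^2(\cK)$. A combination $\sum f_j\pi_j$ is exact if and only if
$$\sum f_ju^{r+j}\in Q\,\cZ[u]+(\Der\,\cZ)(Q).$$
In particular, if $\beta\ne0$, then $\pi_0,\dots,\pi_{m-1}$ form a basis of $H^2(\cK)$.
\end{proposition}

\begin{proof}
Part (i) is clear from (\ref{split}). We make two remarks for the rest.

First, $Q(a_1)$ has no nonconstant factor in $\O(\ft)$. So divisibility by $Q(a_1)$ means the same in $\O(\ft^\circ)\ot\cZ$ and in $\O(\ft)\ot\cZ$. The latter ring is free over $\cZ[a_1]$. Thus for $\phi\in\cZ[u]$, the element $\phi(a_1)$ is divisible by $q_1$ if and only if $Q$ divides $\phi$.

Second, the map $Y\mapsto Y(Q)$ is injective on $\Der\,\cZ$. Its image consists of all polynomials of degree less than $r$, subject in the odd case to the condition that $p_0$ divides the constant term.

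(ii) Let $\alpha$ be a 1-cocycle, and $Y$ its part of $\p$-degree 1. By (\ref{split}), $d_\cB Y=0$, so $Y\in\Der\,\cZ$. By Lemma \ref{crit}, $Q$ divides $Y(Q)$. Comparing degrees in $u$, we obtain
\begin{equation}\label{tan}
Y=0\ \text{ if }\beta\neq0,\qquad Y(P)\in\cZ P\ \text{ if }\beta=0.
\end{equation}
If $\beta=0$, then $\Eu$ is a cocycle and $\Eu(P)=2P$, so we can subtract a multiple of $\Eu$ to get $Y=0$. Then $\alpha\in\Omega^1(\cB)\ot\cZ$ is exact. Coboundaries have $\p$-degree 0, so no nonzero multiple of $\Eu$ is exact.

(iii) Let $\alpha=\alpha_0+\alpha_1+\alpha_2$ be a 2-cocycle, decomposed by $\p$-degree. Then $d_\cB\alpha_2=0$, so $\alpha_2\in\wedge^2\Der\,\cZ$. By Lemma \ref{crit}, every contraction $Y=\alpha_2(p_l,\cdot)$ satisfies $Q\mid Y(Q)$, and hence (\ref{tan}). So the bivector $\alpha_2$ has rank at most 1, and therefore vanishes.

Now $d_\cB\alpha_1=0$, so $\alpha_1=d_\cB Y$ for some $Y\in\sum R\,\p_l$. Put $F=Y(Q)(a_1)\in\O(\ft)\ot\cZ$. For $k\ne1$, the polynomial $Q(a_1)$ does not involve $h_k$. Thus $\p F/\p h_k$ is $e_1$ times the coefficient of $dh_k\wedge\p/\p q_1$ in $\alpha$. By Lemma \ref{crit}, it is divisible by $Q(a_1)$. Consequently
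$$F\equiv F|_{h_2=\dots=h_n=0}\pmod{Q(a_1)}.$$
The restriction of an element of $\cB$ to the $h_1$-axis is a polynomial in $a_1$ (for $SO_{2n}$ we use $n\geq2$). So the right hand side equals $\phi(a_1)$ for some $\phi\in\cZ[u]$. By symmetry under the Weyl group,
$$Y(Q)(a_i)\equiv\phi(a_i)\pmod{Q(a_i)}\qquad\text{for all }i.$$
In the odd case $\phi(0)=2p_0Y(p_0)|_{h=0}$ is divisible by $p_0$. We may change $Y$ by an element of $\Der\,\cZ$, so we can arrange that $\phi=\sum_{j\ge0}f_ju^{r+j}$. By (\ref{Yj}) and Lemma \ref{crit}, the field $Y'=Y-\sum f_jY_j$ lies in $\cK^1$. The cocycle $\alpha-\sum f_j\pi_j-dY'$ has $\p$-degree 0, so it is exact. Thus the $\pi_j$ generate.

The same argument shows that $\sum f_j\pi_j$ is exact if and only if $\sum f_jY_j-\xi\in\cK^1$ for some $\xi\in\Der\,\cZ$. By Lemma \ref{crit}, this means that $Q$ divides $\sum f_ju^{r+j}-\xi(Q)$. The last assertion follows by division by $Q$, which for $\beta\neq0$ has degree $r+m$ and an invertible leading coefficient.
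\end{proof}

\section{Arbitrary reductive groups}

In this section $G$ is any reductive group, $V$ is any representation, and $D=\O(G)^*$. Let $\omega$ be an invariant skew-symmetric form on $V$ which is either zero or nondegenerate. Let $H=H_\kappa$ for $\kappa=\omega\delta_1$. Thus $H$ is $SV\rtimes\O(G)^*$ or $W\rtimes\O(G)^*$.

\subsection{Deformations of $W\rtimes\O(G)^*$.}
Let $S_k=\{g\in G:{\rm rank}(1-g|_V)\le k\}$. Let $\cc_k$ be the space of invariant distributions set-theoretically supported on $S_k$, that is, killed by a power of its ideal. Put $\cc_k=0$ for $k<0$.

\begin{theorem}\label{weyl}
If $\omega$ is nondegenerate, then
$$\HH^{2k+1}(H)=0,\qquad\HH^{2k}(H)\cong\cc_{2k}/\cc_{2k-2}.$$
Every class in $\HH^2(H)$ is tangent to an equivariant deformation. The equivalence classes of equivariant deformations are in (noncanonical) bijection with $\hbar(\cc_2/\cc_0)[[\hbar]]$.

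If $c\in\cc_2$ and $\omega((1-g)x,(1-g)y)c$ belongs to $\cP$, then its class in $\HH^2(H)$ is $c$ modulo $\cc_0$.
\end{theorem}

The last statement applies to the parameters of the continuous symplectic reflection algebras of \cite{EGG}, Theorem 3.1. The proof occupies the rest of the section.

\subsection{Filtration by supports.}
For a closed conjugation invariant subset $S\subset G$, let $D_S$ be the $\O(G)$-module of distributions which are $G$-finite under conjugation and set-theoretically supported on $S$.

\begin{lemma}\label{supp}
If $S'\subset S$ contains the semisimple part of every element of $S$, then $D_S=D_{S'}$.
\end{lemma}

\begin{proof}
Let $J,J'$ be the ideals of $S,S'$. An invariant function takes the same value on an element and on its semisimple part, so $J'^G\subset J$. Let $Y\subset D_S$ be a finite dimensional $G$-submodule, killed by $J^m$. By Hilbert's theorem, $\bigoplus_k(Y\ot J'^k)^G$ is a finitely generated module over the finitely generated graded algebra $\bigoplus_k(J'^k)^G$. Hence for large $k$ we have
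$$(Y\ot J'^k)^G\subset(J'^G)^m\,(Y\ot\O(G))^G.$$
The invariant pairing $Y\ot\O(G)\to\C$ vanishes on this space, and so on $Y\ot J'^k$.
\end{proof}

Put $D_k=D_{S_k}$, $D_{-1}=0$ and $N_k=D_k/D_{k-1}$. Let $J$ be the ideal of $S_k$, and let $f=\Tr\wedge^k(1-g|_V)$. Let $\Lambda$ be the $J$-adic completion of $\O(G)[f^{-1}]$.

\begin{lemma}
The function $f$ acts bijectively on $N_k$. Thus $N_k$ is a $\Lambda$-module.
\end{lemma}

\begin{proof}
The function $f$ vanishes on $S_{k-1}$. If $g\in S_k$ and $f(g)=0$, then the semisimple part of $g$ lies in $S_{k-1}$. By Lemma \ref{supp}, $D_{k-1}$ is therefore the set of elements of $D_k$ killed by a power of $f$. This gives injectivity.

A $G$-map from a finite dimensional module $Y$ to $D_k$ is a functional $\mu$ on the finitely generated $\O(G)^G$-module $M=(Y\ot\O(G)/J^m)^G$, for some $m$. Let $M_0\subset M$ be the $f$-power torsion. For large $a$ we have $M_0\cap f^aM=0$. So $\mu=\mu_1+\mu_2$, where $\mu_1$ kills $f^aM$ and $\mu_2$ kills $M_0$. Then $\mu_1$ takes $Y$ to $D_{k-1}$. The functional $\mu_2$ is divisible by $f$, since $f$ is injective on $M/M_0$. This gives surjectivity.
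\end{proof}

For $v\in V$, let $\p_v$ be the derivation of $SV$ with $\p_v(w)=\omega(v,w)$. In $H=SV\ot D$, the commutator with $v$ is the operator
$$\ell_v=(1-g)v+\tfrac12\p_{(1+g)v}.$$
These operators commute, and they act on $SV\ot N$ for any $\O(G)$-module $N$. Let $\Kos(N)=\wedge^\bullet V^*\ot SV\ot N$ be their Koszul complex. Then $K(H)=\Kos(D_G)^G$ has a finite filtration with quotients $\Kos(N_k)^G$.

\begin{lemma}\label{strata}
The complex $\Kos(N_k)$ has no cohomology in degrees less than $k$. If $\omega$ is nondegenerate, then $N_k=0$ for odd $k$, and the cohomology is $N_k$, in degree $k$.
\end{lemma}

\begin{proof}
Modulo $J$, the characteristic polynomial of $1-g$ is a power of the variable times a monic polynomial of degree $k$ with constant term $\pm f$. By Hensel's lemma we get an equivariant $g$-stable decomposition
$$V\ot\Lambda=V_1\oplus V_2,$$
where $V_2$ is projective of rank $k$ and $1-g$ is invertible on $V_2$. Since $S_k$ is reduced and $1-g$ has rank at most $k$ on it, we have $(1-g)V_1\subset JV_1$. The identity $\omega(v,(1-g)^mw)=\omega((1-g^{-1})^mv,w)$ gives $\omega(V_1,V_2)\subset J^m\Lambda$ for all $m$. So $V_1$ and $V_2$ are orthogonal, and
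$$\Kos(N_k)=\Kos_1(N_k)\ot_\Lambda\Kos_2,$$
where $\Kos_1(N)=\wedge^\bullet V_1^*\ot SV_1\ot N$ and $\Kos_2=\wedge^\bullet V_2^*\ot SV_2$.

Filter $\Kos_2$ by weight. The associated graded is the Koszul complex of the generators $(1-g)v$ of $SV_2$. So the cohomology of $\Kos_2$ is $\wedge^kV_2^*$, in degree $k$. All these modules are projective over $\Lambda$. Hence $\Kos(N_k)$ is quasi-isomorphic to $\Kos_1(N_k)\ot\wedge^kV_2^*$, shifted by $k$. This proves the first claim.

Let $\omega$ be nondegenerate. Then it is nondegenerate on $V_1$ and on $V_2$. So $k$ is even unless $\Lambda=0$, and the top power of the form $\omega((1-g)x,(1-g)y)$ trivializes $\wedge^kV_2^*$. Taking the constant term of a 0-cochain gives a map of complexes $\Kos_1(N)\to N$. If $JN=0$, then $\ell_v=\p_v$ for $v\in V_1$, and this map is a quasi-isomorphism by the Poincar\'e lemma. The module $N_k$ has an exhaustive increasing filtration with quotients killed by $J$, so the same holds for $N_k$.
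\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
By Lemma \ref{strata}, the $k$-th quotient of $K(H)$ has cohomology $N_k^G=\cc_k/\cc_{k-1}$ in degree $k$ only, and this is zero for odd $k$. The long exact sequences give the formula for $\HH^\bullet(H)$. The statements about deformations follow from $\HH^1=\HH^3=0$ and Subsection \ref{defs}. Finally, the quasi-isomorphism for $k=2$ takes a constant cochain to its component along $\wedge^2V_2^*$. For $\omega((1-g)x,(1-g)y)c$ this component is $c$ times the chosen trivialization.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

Let $(G,V)$ be classical again. We also write $\Eu$ for the 1-cochain $x\mapsto x$.

\subsection{The algebra $H_0$.}

\begin{proposition}\label{H0}
For either choice of $D$, the center $Z$ of $H_0$ is the polynomial algebra on the symmetrizations $z_l$ of the $p_l$. Moreover $\HH^1(H_0)=Z\cdot\Eu$ and $\HH^2(H_0)=Z\cdot\cP$.
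\end{proposition}

\begin{proof}
{\it The case $D=\Ug$.} Here $H_0=\mathcal U(\g\ltimes V)$. Symmetrization is an isomorphism of $\g\ltimes V$-modules $\O(X)\to H_0$. It identifies the complex $\cK$, for $\beta=0$, with $K(H_0)$, preserving weights. So the $z_l$ are central. By Proposition \ref{HP}, the $\kappa_j$ form a basis of $\cP$; this is the theorem of \cite{EGG} and \cite{Ts}. The products of monomials in the $z_l$ with $1$, $\Eu$ or $\kappa_j$ are cocycles. Their symbols for the PBW filtration span the cohomology of $\cK$ in degrees $0,1,2$, and we apply (F).

{\it The case $D=\O(G)^*$.} We use the previous section with $\omega=0$. We have $D_0=\Ug$. The only semisimple element of $S_1$ is $1$, so $D_1=D_0$ by Lemma \ref{supp}. By Lemma \ref{strata}, $\HH^0$ and $\HH^1$ are the same as for $\Ug$, and every class in $\HH^2$ has a representative with coefficients in $D_2$.

Fix a weight $w$. The weight $w$ part of $K(H_0)$ is the linear dual of a complex of finitely generated $\O(G)^G$-modules. So its second cohomology is $M^*$, for a finitely generated module $M$. The support of $M$ lies in the image of $S_2$ in $G/\!/G$. This image is an irreducible curve through $1$, namely the image of the subgroup of $T$ which moves only $x_1$ and $y_1$.

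For $y\in G/\!/G$, let $\Gamma_y\subset M^*$ be the space of functionals killed by a power of the maximal ideal $\mathfrak m_y$. It is the continuous dual of the completion $\widehat M_y$. Completion is exact, so $\Gamma_y$ is the second cohomology of the subcomplex of cochains killed by a power of $\mathfrak m_y$. By Lemma \ref{supp}, $\Gamma_1$ is the weight $w$ part of $\HH^2$ for $D=\Ug$.

\begin{lemma}\label{emb}
No closed point $y\ne1$ is an associated point of $M$.
\end{lemma}

\begin{proof}
We may assume that $y$ is the class of a semisimple element $s$ with $V=V_s\oplus V^s$, where $V_s={\rm Im}(1-s)$ has dimension 2. The identity component of the centralizer $G^s$ is $G'\times G''$. Here $G'$ is $\C^*$ or $SL_2$, contains $s$ and acts only on $V_s$, while $G''$ acts only on $V^s$, and does so faithfully.

By Luna's slice theorem \cite{Lu}, for every finite dimensional $G$-module $Y$, restriction identifies the completions at $s$ of $(Y\ot\O(G))^G$ and $(Y\ot\O(G^s))^{G^s}$. So, by Lemma \ref{supp}, $\Gamma_y$ is computed by $\Kos(N'\ot\mathcal U\g'')^{G^s}$, where $N'$ is the space of distributions on $G'$ set-theoretically supported at $s$. Splitting off $V_s$ as in Lemma \ref{strata}, we get
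$$\Gamma_y=(\wedge^2V_s^*\ot N'\ot E)^{G^s},$$
where $E\subset S^{w+2}V^s\ot\mathcal U\g''$ consists of the elements which commute with $V^s$.

The space $E$ is finite dimensional. Indeed, for $g\in G''$ different from $1$, multiplication by a nonzero vector $(1-g)v$ is injective on $SV^s$. Hence $E$ is dual to a coherent sheaf on $G''$ supported at $1$.

Consider $\varphi=\Tr|_V(g)-\Tr|_V(s)\in\mathfrak m_y$. On $G'\times G''$ it is a sum $\varphi'+\varphi''$ of functions on the two factors, vanishing at $s$ and at $1$. The function $\varphi'$ is nonzero, so it acts surjectively on $N'$. The function $\varphi''$ acts nilpotently on $E$. Thus $\varphi$ is surjective on $N'\ot E$, and also on $\Gamma_y$, since $G^s$ is reductive. So $\varphi$ is injective on $\widehat M_y$.
\end{proof}

The kernel of $M\to\widehat M_1$ is supported on a closed subset of the curve not containing $1$. This subset is finite, so the kernel is zero by Lemma \ref{emb}. Thus $\Gamma_1$ separates the points of $M$.

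Let $Z_{w+2}$ be the finite dimensional weight $w+2$ part of $Z$. The multiplication map $Z_{w+2}\ot\cP\to M^*$ is continuous for the weak topologies, so it is the transpose of a linear map defined on $M$. By the case $D=\Ug$, its image contains $\Gamma_1$. Hence that linear map is injective, and the multiplication map is surjective.
\end{proof}

\subsection{Proof of Proposition \ref{center}.}
Let $d_\kappa$ be the differential of $K(H_\kappa)$. Since $d_0z_l=0$, the cochain $\alpha=d_\kappa z_l$ is linear in $\kappa$. It is homogeneous, of weight two less than that of $z_l$. As $d_\kappa\alpha=0$, also $d_0\alpha=0$.

If $z_l$ has weight 1, then $\alpha=0$, because neither $\HH^1(H_0)$ nor $K^0$ has negative weights. If $z_l$ has weight 2, then Proposition \ref{H0} gives
$$\alpha=a(\kappa)\Eu-d_0c_l(\kappa),$$
where $a:\cP\to\C$ and $c_l:\cP\to D^G$ can be chosen linear. On $D^G$ we have $d_\kappa=d_0$, so $d_\kappa z_l(\kappa)=a(\kappa)\Eu$. Now $d_\kappa\Eu=2\kappa$, and $d_\kappa^2=0$ gives $a(\kappa)\kappa=0$. Hence $a=0$, and $z_l(\kappa)$ is central. The symbols $z_l$ freely generate the center of $H_0$, so the $z_l(\kappa)$ freely generate that of $H_\kappa$. \qed

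\subsection{Proof of Theorem \ref{main}.}
(i) Filter $K(H_\kappa)$ by weight. By Propositions \ref{H0} and \ref{center} and by (F), the map $Z\ot\cP\to\HH^2(H_\kappa)$ is surjective. Suppose that a given deformation agrees with $H_{\kappa,\nu}$ modulo $\hbar^k$. Their difference in order $k$ is cohomologous to the image of some $\nu_k\in Z\ot\cP$. By Lemma \ref{KS}, an equivalence congruent to $1$ modulo $\hbar^k$ makes the deformation agree with $H_{\kappa,\nu+\hbar^k\nu_k}$ modulo $\hbar^{k+1}$. This process converges.

(ii) Let $e$ be the degree of $\pi_m$ as a function of $A$. Filter $H_\kappa$ by $\deg\g=2$ and $\deg V=e+1$. The associated graded algebra is $\O(X)$, with the bracket of Proposition \ref{HP} for $\beta=\beta_m$. After a shift of the filtration in each degree, ${\rm gr}\,K(H_\kappa)=\cK$. Since $H^1(\cK)=0$, it follows from (F) that $\HH^1=0$ and ${\rm gr}\,Z=\cZ$. It then follows from (F) that $\kappa_0,\dots,\kappa_{m-1}$ form a $Z$-basis of $\HH^2$.

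So each $\nu_k$ in the proof of (i) can be taken in $\bigoplus_{j<m}Z\ot\kappa_j$. If two such series $\nu\neq\nu'$ first differ in order $k$, the corresponding deformations differ in that order by a nonzero class. Since $\HH^1=0$, they are not equivalent.

(iii) Let $\mathbf H$ be a formal deformation of $H=H_\kappa$. The $\g$-module $H$ is a direct sum of finite dimensional irreducibles, and $H^2(\g,\C)=0$. So $H^2(\g,H)=0$, and $\g\to H$ lifts to a homomorphism of Lie algebras $\g\to\mathbf H$. The adjoint action of $\g$ on each $\mathbf H/\hbar^k$ is locally finite.

It suffices to make these actions semisimple. For then $SV\subset H$ lifts equivariantly to $\mathbf H$, and multiplication gives an isomorphism of $\Ug$-bimodules $(SV\ot\Ug)[[\hbar]]\to\mathbf H$, so that (i) applies. If $\g$ is semisimple, there is nothing more to do.

Let $\g=\mathfrak{gl}_n$, and let $I\in\mathbf H$ be the image of the identity matrix. Suppose that ${\rm ad}\,I$ is semisimple modulo $\hbar^k$. Its nilpotent part modulo $\hbar^{k+1}$ is $\hbar^k\theta$, where $\theta$ is a derivation of $H$ killing $\g$. By (ii), $\theta={\rm ad}\,b$ with $b\in H^G$. Lift $b$ to an element $\widetilde b\in\mathbf H$ commuting with $\mathfrak{sl}_n$, and replace $I$ by $I-\hbar^k\widetilde b$. Now ${\rm ad}\,I$ is semisimple modulo $\hbar^{k+1}$, and we conclude by induction. \qed

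\subsection{Proof of Corollary \ref{linear}.}
Let $\widetilde H$ be the Hecke algebra over $\C[t]$ with parameter $\kappa'+t\kappa''$, filtered by $\deg V=1$ and $\deg t=2$. The element $t-z_0$ is central, and its symbol $t$ is not a zero divisor. So the quotient by this element has associated graded algebra $H_0$. This proves sufficiency.

Conversely, assume the PBW property. The Jacobi identity for three elements of $V$ has components of degrees 2, 1 and 0 in $V$. The first says that $d_0\lambda=0$. The second expresses $d_0\kappa$ in terms of $\lambda$ alone. By Proposition \ref{H0}, $\lambda$ is cohomologous to $z_0\kappa''$ for some $\kappa''\in\cP$. A substitution $x\mapsto x+\psi(x)$ changes $\lambda$ by $d_0\psi$, so we may assume that $\lambda=z_0\kappa''$. For this $\lambda$ the constant term $0$ gives a PBW algebra, as shown above. Hence $d_0\kappa=0$, that is, $\kappa\in\cP$.

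Finally, let $D=\Ug$ and $\kappa''\ne0$. The symbol of $z_0\kappa''$ is a nonzero multiple of some $p_0\pi_j$. It is not exact by Proposition \ref{HP}(iii), since $P$ has degree 2 in $v$ and $p_0$ has degree 1. Symmetrization identifies $K(H_0)$ with the bigraded complex $\cK$, so $z_0\kappa''$ is not exact either. \qed

\section{A wreath product}

Theorem \ref{main}(i) cannot hold for all $(G,V)$ at $\kappa=0$, since for $G=1$ every Poisson bracket on $SV$ gives a deformation. We now show that it can fail even when $\kappa$ is a symplectic form.

Let $T=(\C^*)^3$ and $G=S_3\ltimes T$, as in \cite{EGG}, Example 6.1. Let $V=\C^3\oplus\C^{3*}$ and $H=W\rtimes\O(G)^*$.

\begin{proposition}
We have $\HH^2(H)\ne Z\cdot\cP$. Hence $H$ has an equivariant deformation which, even to first order, is not a Hecke algebra with central parameters.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be the standard basis of $\ft$, and let $\mu_i\in S^2V\subset W$ generate the same derivations of $W$. The elements $\zeta_i=\xi_i-\mu_i$ are central in $H'=W\rtimes\O(T)^*$. By Theorem \ref{weyl}, $Z\cong\cc_0=(S\ft)^{S_3}$. Comparing leading terms, we get $Z=\C[\zeta_1,\zeta_2,\zeta_3]^{S_3}$.

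The $Z$-module $\HH^2(H)$ splits according to the conjugacy classes of $S_3$. Let $E$ be the summand of the transposition $s=(12)$. The invariant functions on the component $Ts$ are generated by $(t_1t_2)^{\pm1}$ and $t_3^{\pm1}$, and the symplectic reflections in it are given by $t_1t_2=t_3=1$. By Theorem \ref{weyl}, $E$ is the space of distributions on this two-dimensional quotient torus which are supported at the identity. Let $\Delta\in E$ be the delta function, that is, the integral over the conjugacy class of $s$.

Since $s$ acts trivially on the quotient torus, $E$ is also the second cohomology of $H'$ with coefficients in the bimodule $H's$. The left and right actions of the center of $H'$ on this cohomology agree. As $\zeta_1s=s\zeta_2$, the elements $\zeta_1$ and $\zeta_2$ act on $E$ in the same way.

Filter $E$ by the order of a distribution; this is the filtration used at the end of the proof of Lemma \ref{strata}. Multiplication by $\mu_i$ preserves the order. So $\zeta_1$ and $\zeta_3$ act on ${\rm gr}\,E$ as the derivatives along the two coordinates of the quotient torus. Thus $E$ is the free $\C[\zeta_1,\zeta_3]$-module on $\Delta$.

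By \cite{EGG}, Theorem 3.5, Corollary 3.11 and Proposition 6.4, the component along the transpositions of any element of $\cP$ is a multiple of $\omega((1-g)x,(1-g)y)\Delta$. Hence the projection of $Z\cdot\cP$ to $E$ consists of the elements $F(\zeta_1,\zeta_1,\zeta_3)\Delta$ with $F$ symmetric. The linear part of such a polynomial is a multiple of $2\zeta_1+\zeta_3$, so $\zeta_3\Delta$ is not of this form. By Theorem \ref{weyl}, the class $\zeta_3\Delta$ is tangent to an equivariant deformation.
\end{proof}

{\footnotesize
\begin{thebibliography}{AFLS}

\bibitem[AFLS]{AFLS} J. Alev, M. Farinati, T. Lambre, A. Solotar, {\it Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini}, J. Algebra 232 (2000).

\bibitem[DT]{DT} F. Ding, A. Tsymbaliuk, {\it Representations of infinitesimal Cherednik algebras}, arXiv:1210.4833.

\bibitem[Dr]{Dr} V. Drinfeld, {\it Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20 (1986).

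\bibitem[EG]{EG} P. Etingof, V. Ginzburg, {\it Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem[EGG]{EGG} P. Etingof, W. L. Gan, V. Ginzburg, {\it Continuous Hecke algebras}, Transform. Groups 10 (2005); arXiv:math/0501192.

\bibitem[FM]{FM} J. Flake, V. Mackscheidt, {\it Interpolating PBW deformations for the orthosymplectic groups}, arXiv:2206.08226.

\bibitem[Ge]{Ge} M. Gerstenhaber, {\it On the deformation of rings and algebras}, Ann. of Math. 79 (1964).

\bibitem[KT]{KT} A. Khare, A. Tikaradze, {\it Center and representations of infinitesimal Hecke algebras of $\mathfrak{sl}_2$}, Comm. Algebra 38 (2010).

\bibitem[Ko]{Ko} B. Kostant, {\it Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[LNSS]{LNSS} M. Lehn, Y. Namikawa, C. Sorger, D. van Straten, {\it Slodowy slices and universal Poisson deformations}, Compos. Math. 148 (2012).

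\bibitem[LT]{LT} I. Losev, A. Tsymbaliuk, {\it Infinitesimal Cherednik algebras as $W$-algebras}, arXiv:1305.6873.

\bibitem[Lu]{Lu} D. Luna, {\it Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Pi]{Pi} G. Pinczon, {\it On two theorems about symplectic reflection algebras}, arXiv:math/0612690.

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, {\it Algebra structure on the Hochschild cohomology of the ring of invariants of a Weyl algebra under a finite group}, arXiv:math/0109068.

\bibitem[Ti]{Ti} A. Tikaradze, {\it Center of infinitesimal Cherednik algebras of $\mathfrak{gl}_n$}, Represent. Theory 14 (2010).

\bibitem[Ts]{Ts} A. Tsymbaliuk, {\it Infinitesimal Hecke algebras of $\mathfrak{so}_N$}, arXiv:1306.1514.

\end{thebibliography}}

\end{document}
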